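\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\En}{\mathsf{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\II}{\mathbb{I}}
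\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}


\begin{document}

\title[A converse to weak--strong uniqueness]{A converse to weak--strong uniqueness\\ for the complete Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dissipative solution of the complete Euler system coincides with a Lipschitz solution as long as the latter exists. We prove a converse. For arbitrary finite energy data, uniqueness on a time interval forces the velocity to be exponentially well approximated by one--sided Lipschitz fields. Consequently, away from vacuum, \emph{every} solution whose compression rate violates Osgood's condition on a set of times of positive measure is non--unique. For solutions with H\"older exponent above $1/2$, an Osgood condition is both necessary and sufficient for uniqueness, up to a constant that is irrelevant for steady flows. We also find the rate at which uniqueness is lost; it is the one predicted in the theory of turbulent predictability. In dimensions $N=2,3$, and for $\gamma\le 1+2/N$, the same criteria govern uniqueness among weak solutions.
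\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We consider an inviscid gas on the flat torus $\Omega=\R^N/\mathbb{Z}^N$, $N=1,2,3$. Its state $U=(\vr,\vm,S)$ consists of the density, the momentum $\vm=\vr\vu$, and the total entropy $S=\vr s$. The motion obeys the \emph{complete Euler system}
\begin{equation}\label{I1}
\begin{split}
\partial_t\vr+\Div\vm&=0,\\
\partial_t\vm+\Div\Big(\frac{\vm\otimes\vm}{\vr}\Big)+\nabla p&=0,\\
\partial_tS+\Div\Big(S\frac{\vm}{\vr}\Big)&\ge0,\qquad \frac{\mathrm d}{\mathrm dt}\int_\Omega\E(U)\dd x=0,
\end{split}
\end{equation}
with the initial condition $U(0,\cdot)=U_0$. The pressure $p$, the temperature $\vt$, and the energy $\E$ are those of a polytropic gas:
\[
p=\vr\vt=\vr^\gamma\exp\Big(\frac{s}{c_v}\Big),\qquad \E=\frac12\frac{|\vm|^2}{\vr}+c_vp,\qquad c_v=\frac1{\gamma-1},\quad c_p=\gamma c_v,\quad\gamma>1.
\]

Breit, Feireisl, and Hofmanov\'a \cite{BFH} introduced a class of \emph{dissipative solutions} of \eqref{I1}. They exist globally for all finite energy data with entropy bounded below, and a semiflow can be selected among them. The closing section of \cite{BFH} names the uniqueness of this selection as the major issue, and settles it when a strong solution exists. We ask for which solutions there is nothing to select. The answer is that regularity very close to Lipschitz continuity is the only source of uniqueness.

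\subsection{Uniqueness and its failure}

The basic positive result is the weak--strong uniqueness principle of Dafermos \cite{Da} and DiPerna \cite{DiP}, proved for measure--valued solutions of \eqref{I1} by B\v rezina and Feireisl \cite{BrF}. The Lipschitz bound on the reference solution can be replaced by a one--sided bound together with Besov regularity above $1/2$, see \cite{FGJ,GJ}. For incompressible fluids, Osgood type refinements were obtained by Yudovich \cite{Yu} and by De Rosa, Inversi, and Stefani \cite{DIS}.

The negative results rest on the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. They concern particular data or dense families of data. For \eqref{I1} we refer to \cite{CF,FKKM,KKMM} and the survey \cite{Fe}. For incompressible fluids, the examples include the flat vortex sheet \cite{Sz}, a power law vortex \cite{Me}, and the construction of Cheskidov, Zeng, and Zhang \cite{CZZ}, which shows that the Lipschitz hypothesis cannot be substantially relaxed. On the other hand, generic planar $L^2$ data are well posed, as shown by Galeati \cite{Ga}. Demmel and Wiedemann \cite{DW} point out that incompressible non--uniqueness is equivalent to the existence of a subsolution with an energy deficit.

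These results do not tell whether a \emph{given} solution is unique. One case is immediate: the dissipative solution constructed in \cite{BFH} conserves entropy, so a solution that produces entropy is never the only one. This says nothing about conservative solutions, in particular about the whole range of H\"older exponents between $1/3$ and $1$.

There is a well known prediction. Lorenz \cite{Lo} argued that an error at arbitrarily small scales reaches the large scales in finite time precisely when the turnover times of the dyadic scales are summable. If $\omega(\ell)$ is the velocity increment at distance $\ell$, this means that \emph{Osgood's integral} $\int_0\dd\ell/\omega(\ell)$ converges. For Kolmogorov scaling, the error energy should grow linearly in time, see Leith and Kraichnan \cite{LK}. The mathematical status of these ideas is discussed in \cite{PDS}.

\subsection{Main results}

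Let $\DD$ denote the symmetric gradient. We prove the following.

\begin{itemize}
\item \emph{Uniqueness implies regularity} (Theorem \ref{T1}). Let $U_0$ be any finite energy state with entropy bounded below, and suppose the dissipative solution is unique on $[0,T)$. Then for all $T'<T$ and $\ep>0$ there are a smooth field $\bxi$ and a function $\lambda(t)\ge0$ such that
\[
2\DD\bxi\ge-\lambda\II,\qquad \int_\Omega\vr|\vu-\bxi|^2(t)\dd x\le\ep\exp\Big(-\int_t^{T'}\lambda\Big)\quad\mbox{for }t\le T'.
\]

\item \emph{All rough solutions are non--unique} (Corollary \ref{C1}). Suppose that, for a set of times of positive measure, a solution stays away from vacuum and its compression rate at scale $\ell$ is at least $\omega(\ell)/\ell$, where $\int_0\dd\ell/\omega(\ell)<\infty$. Then it is not unique. A singularity at a single point of each time slice is enough.

\item \emph{The threshold is exact} (Theorem \ref{T2}). For $C^\alpha$ solutions, $\alpha>1/2$, an Osgood condition on an explicit matrix of first derivatives is necessary and sufficient for uniqueness, up to the value of one constant. For steady flows the constant plays no role. For instance, a shear flow is unique \emph{if and only if} the modulus of continuity of its profile satisfies $\int_0\dd\ell/\omega(\ell)=\infty$.

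\item \emph{Rate of the loss of uniqueness} (Corollaries \ref{C2} and \ref{C3}). If the velocity increments are of order $\ell^\alpha$, the maximal error energy is at least of order $t^{2\alpha/(1-\alpha)}$, and this is sharp. For $\alpha=1/3$ the growth is linear.

\item \emph{Weak solutions} (Theorem \ref{T3}). If $N=2,3$ and $\gamma\le1+2/N$, then non--uniqueness always means that \eqref{I1} has uncountably many weak solutions.
\end{itemize}

\subsection{Method of proof}

The main step is a duality argument, and no second solution is constructed explicitly. Dissipative solutions are defined by linear inequalities on a convex set. Uniqueness therefore produces Lagrange multipliers: a test function for the balance laws, and a weight in time for the energy constraint. Convex duality for the Euler equations goes back to Brenier \cite{Bre}, and prescribed time weights were used by Vorotnikov \cite{Vo}. Here the weight is itself a multiplier, and it turns out to be the Gronwall factor of the test function. Restarting the system from an arbitrary state then shows that the test function approximates the solution at \emph{every} time.

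Section \ref{S2} recalls dissipative solutions. The duality argument is given in Section \ref{S3}, and the Osgood criterion in Section \ref{S4}. Weak solutions are treated in Section \ref{S5}. Section \ref{S6} discusses the consequences for semiflow selection and the limitations of the results.

\section{Dissipative solutions}\label{S2}

\subsection{Phase space}

We fix a lower bound $s_0\in\R$ for the entropy and set
\[
\Q=\{(\vr,\vm,S)\ |\ \vr>0,\ S\ge s_0\vr\}\cup\{0\},\qquad
f(U)=\Big(\vm,\ \frac{\vm\otimes\vm}{\vr}+p\II,\ S\frac{\vm}{\vr}\Big),
\]
with $\E(0)=0$ and $f(0)=0$. The energy $\E$ is strictly convex on $\Q$ and has compact sublevel sets. Its derivatives with respect to $\vm$ and $S$ are $\vu$ and $\vt$. Moreover,
\begin{equation}\label{D1}
|U|^q+|S\vm/\vr|^q\le C(1+\E(U)),\qquad q=\frac{2\gamma}{\gamma+1}>1,
\end{equation}
see \cite[Sections 3.1, 3.2]{BFH}. A \emph{state} is a measurable map $W:\Omega\to\Q$ with
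\[
\En[W]:=\int_\Omega\E(W)\dd x<\infty.
\]
Throughout, $U_0$ is a state and $E_0=\En[U_0]>0$.

\subsection{Configurations and solutions}

A \emph{configuration} on $[0,T]$ is a triple $\CC=(\VV,\mathfrak R,\mathfrak P)$. Here $\VV_{t,x}$ is a parametrized probability measure on $\Q$, while $\mathfrak R$ is a positive semi--definite matrix valued measure and $\mathfrak P$ a non--negative measure on $[0,T]\times\Omega$. The \emph{moments} of $\CC$ are
\[
U=\langle\VV;\tilde U\rangle,\qquad F=\langle\VV;f\rangle+(0,\mathfrak R+\mathfrak P\II,0),\qquad e=\langle\VV;\E\rangle+\tfrac12\tr\mathfrak R+c_v\mathfrak P,
\]
and we require $e$ to be a finite measure. No equation is imposed. Configurations form a convex set, on which the moments are affine.

A \emph{test function} is a $C^1$ map $\Phi=(\varphi,\bphi,\psi)$ on $[0,T]\times\Omega$ with $\Phi(T,\cdot)=0$ and $\psi\ge0$. For a test function $\Phi$ and a continuous function $\mu\ge0$ of time, we put
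\begin{equation}\label{D2}
\begin{split}
A_\Phi(\CC)&=\int_0^T\!\!\int_\Omega U\cdot\partial_t\Phi\dd x\dd t+\int\nabla\Phi:\mathrm dF+\int_\Omega U_0\cdot\Phi(0)\dd x,\\
B_\mu(\CC)&=\int\mu\dd e-E_0\int_0^T\mu\dd t.
\end{split}
\end{equation}

\begin{Definition}[Dissipative and weak solutions]\label{DD}
The moment $U$ of a configuration $\CC$ is a \emph{dissipative solution} with the data $U_0$ and the energy bound $E_0$ if $A_\Phi(\CC)\le0$ and $B_\mu(\CC)\le0$ for all such $\Phi$ and $\mu$. The set of these solutions is denoted $\UU_T$. We call $U$ a \emph{weak solution} if, in addition, $\VV=\delta_U$, $\mathfrak R=0$, $\mathfrak P=0$, and $\En[U(t)]=E_0$ for a.a. $t$.
\end{Definition}

Other initial times, data, and energy bounds are treated in the same way. Since $\varphi$ and $\bphi$ have no sign, the mass and momentum balances hold as equations. The energy inequality can be turned into an equality by adding a function of time to $\mathfrak P$. Definition \ref{DD} is therefore the periodic form of \cite[Definitions 3.2, 3.4]{BFH}, with their standing minimum principle $s\ge s_0$.

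A dissipative solution has weak one--sided limits in time. We write $U(t)$ for the left limit, and $U(0)=U_0$. By lower semi--continuity, $U(t)$ is a state with $\En[U(t)]\le E_0$. We use two facts from \cite{BFH}. They are stated there for bounded domains, and the proofs apply to the torus without change.

\begin{itemize}
\item \emph{Existence} \cite[Proposition 3.8]{BFH}. Every state $W$ is the initial value of a global dissipative solution with the energy bound $\En[W]$.
\item \emph{Continuation} \cite[Lemmas 4.3, 4.4]{BFH}. A dissipative solution can be restricted to $t\ge\tau$, with the data $U(\tau)$. It can be continued at $\tau$ by any dissipative solution starting from $U(\tau)$ whose energy bound is at most $E_0$.
\end{itemize}
As the entropy balance is an inequality, the continuation may also start from $(\vr,\vm,S+\sigma\vr)(\tau)$ with a constant $\sigma\ge0$.

\begin{Lemma}[Compactness]\label{L1}
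Let $\CC_n$ be configurations with $\sup_ne_n([0,T]\times\Omega)<\infty$. Then there is a configuration $\CC$ such that, along a subsequence, $U_n\to U$ weakly in $L^q$, while $F_n\to F$ and $e_n\to e$ weakly-(*) as measures.
\end{Lemma}

\begin{proof}
The measures $\VV_n$ are tight, since $\E$ has compact sublevel sets. Let $\VV$ be a narrow limit. The functions $U$ and $S\vm/\vr$ are continuous on each sublevel set and uniformly integrable by \eqref{D1}, so their means converge. The functions $p$ and $|\vm\cdot w|^2/\vr$, $w\in\R^N$, are non--negative and lower semi--continuous. Hence the weak-(*) limits of $\langle\VV_n;\vm\otimes\vm/\vr\rangle+\mathfrak R_n$ and $\langle\VV_n;p\rangle+\mathfrak P_n$ dominate the corresponding means of $\VV$. We let $\mathfrak R$ and $\mathfrak P$ be the differences.
\end{proof}

\subsection{Energy deficit}

We measure non--uniqueness by the \emph{maximal energy deficit}
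\[
\delta(T)=\sup\big\{E_0-\En[V(t)]\ \big|\ V\in\UU_T,\ 0\le t<T\big\}.
\]
The mean of an ensemble of weak solutions is a dissipative solution. Its deficit is the mean energy of the members minus the energy of the mean, that is, the error energy of the ensemble.

\begin{Lemma}\label{L2}
The set $\UU_T$ consists of one element if and only if $\delta(T)=0$. If $\delta(T)>0$, some element of $\UU_T$ produces entropy. A dissipative solution with $\En[U(t)]=E_0$ for a.a. $t$ is a weak solution.
\end{Lemma}

\begin{proof}
If $\delta(T)=0$, any two solutions and their midpoint have the same energy, so they coincide by strict convexity.

Suppose $\En[V(t)]<E_0$ for some $t<T$. Continue $V$ at $t$ with the energy bound $\En[V(t)]$, and call the result $V'$. Choose $t'\in(t,T)$ at which the total entropy of $V'$, a monotone function of time, is continuous. Now restart from $V'(t')$ with $s$ raised by a constant $\sigma>0$. This multiplies the internal energy by $\exp(\sigma/c_v)$, so it is admissible for small $\sigma$. The total entropy of the new solution jumps at $t'$, so this solution differs from $V'$.

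The last claim is the case of equality in Jensen's inequality.
\end{proof}

\section{Uniqueness implies regularity}\label{S3}

The following is our main result. It requires no regularity, and vacuum is allowed.

\begin{Theorem}[Converse of weak--strong uniqueness]\label{T1}
Let $0<T'<T$ and $\eta_0>\delta(T)$. Then there are a smooth vector field $\bxi$ on $[0,T']\times\Omega$ and smooth functions $\lambda\ge0$ and $\eta$ on $[0,T']$ such that
\begin{equation}\label{M1}
2\DD\bxi\ge-\lambda\II,\qquad \eta'=\lambda\eta,\qquad0<\eta\le\eta_0,
\end{equation}
and every $U\in\UU_T$ satisfies
\begin{equation}\label{M2}
\frac12\int_\Omega\vr|\vu-\bxi|^2(t)\dd x\le\eta(t)\quad\mbox{for all }t\in[0,T'].
\end{equation}
If the dissipative solution is unique on $[0,T)$, this holds for every $\eta_0>0$.
\end{Theorem}

Note that \eqref{M1} gives $\eta(t)\le\eta_0\exp(-\int_t^{T'}\lambda)$. The proof is based on two lemmas.

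\subsection{Lagrange multipliers}

\begin{Lemma}\label{L3}
Under the hypotheses of Theorem \ref{T1}, there are a smooth test function $\Phi=(\varphi,\bphi,\psi)$ and a smooth function $\mu\ge0$ with $\int_{T'}^T\mu\dd t\ge1$ such that
\begin{equation}\label{M3}
A_\Phi(\CC)+B_\mu(\CC)\ge-\eta_0\quad\mbox{for every configuration }\CC.
\end{equation}
\end{Lemma}

\begin{proof}
Fix a smooth $\mu_0\ge0$ supported in $(T',T)$ with integral one. By Jensen's inequality, the configuration of any dissipative solution satisfies $B_{\mu_0}\ge-\delta(T)$.

Let $(\Phi_k)_{k\ge1}$ be smooth test functions that are $C^1$--dense among all test functions. Let $(\mu_k)_{k\ge1}$ be smooth non--negative functions, with $\mu_1=1$, that are uniformly dense among the continuous non--negative ones. We claim that, for some $n$, no configuration satisfies
\begin{equation}\label{M4}
A_{\Phi_k}<\tfrac1n,\quad B_{\mu_k}<\tfrac1n\quad(1\le k\le n),\qquad B_{\mu_0}<-\eta_0.
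\end{equation}
Otherwise we would have a sequence of configurations whose energy is bounded, because $\mu_1=1$. By Lemma \ref{L1}, a subsequence would converge to the configuration of a dissipative solution with $B_{\mu_0}\le-\eta_0<-\delta(T)$, which is impossible.

The values of the $2n+1$ affine functionals in \eqref{M4} thus form a convex subset of $\R^{2n+1}$ that misses an open orthant. By separation, there are numbers $a_k,b_k,b_0\ge0$, not all zero, such that
\[
\sum_{k=1}^n\big(a_kA_{\Phi_k}+b_kB_{\mu_k}\big)+b_0B_{\mu_0}\ge\frac1n\sum_{k=1}^n(a_k+b_k)-b_0\eta_0
\]
on all configurations. If $b_0=0$, the right--hand side is positive, while the left--hand side is non--positive on any dissipative solution. Hence we may normalize $b_0=1$. It remains to set $\Phi=\sum a_k\Phi_k$ and $\mu=\mu_0+\sum b_k\mu_k$.
\end{proof}

For $t\in[0,T']$ we define
\begin{equation}\label{M5}
H(t)=\int_t^T\mu\ge1,\qquad \Xi=\frac{\Phi}{H},\qquad\bxi=\frac{\bphi}{H},\qquad\Theta=\frac{\psi}{H},\qquad\lambda=\frac{\mu}{H},\qquad\eta=\frac{\eta_0}{H}.
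\end{equation}
Clearly $\eta'=\lambda\eta$ and $0<\eta\le\eta_0$. The next lemma says that $\Xi(\tau)$ is an approximate subgradient of the energy at $U(\tau)$.

\begin{Lemma}\label{L4}
For every $U\in\UU_T$, every $\tau\in[0,T']$, and every state $W$,
\begin{equation}\label{M6}
\En[W]-\En[U(\tau)]-\int_\Omega\Xi(\tau)\cdot\big(W-U(\tau)\big)\dd x\ge-\eta(\tau).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\CC$ be the configuration of $U$ for $t<\tau$. For $t>\tau$, let it be the configuration of a dissipative solution that starts from $W$ at time $\tau$ and has the energy bound $\En[W]$. In general $\CC$ is not a solution, but \eqref{M3} applies to it.

By the balance laws on $[0,\tau)$, the part of $A_\Phi(\CC)$ that comes from this interval and from $U_0$ is at most $\int_\Omega\Phi(\tau)\cdot U(\tau)\dd x$. The part that comes from $(\tau,T)$ is at most $-\int_\Omega\Phi(\tau)\cdot W\dd x$. Furthermore,
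\[
B_\mu(\CC)\le H(\tau)\big(\En[W]-E_0\big)\le H(\tau)\big(\En[W]-\En[U(\tau)]\big).
\]
We insert these bounds in \eqref{M3} and divide by $H(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take any configuration and add $k\,w\otimes w\,\delta_{(t,x)}$ to $\mathfrak R$, where $|w|=1$ and $k>0$. The left--hand side of \eqref{M3} changes by
\[
k\Big(w\cdot\DD\bphi(t,x)w+\tfrac12\mu(t)\Big).
\]
Since $k$ is arbitrary, the bracket is non--negative. This is the first relation in \eqref{M1}.

Next, take $W=(\vr,\vr\bxi,S)(\tau)$ in \eqref{M6}. The left--hand side equals
\[
\int_\Omega\Big[\frac12\vr\big(|\bxi|^2-|\vu|^2\big)-\vr\bxi\cdot(\bxi-\vu)\Big]\dd x=-\frac12\int_\Omega\vr|\vu-\bxi|^2\dd x,
\]
which proves \eqref{M2}. The last statement follows from Lemma \ref{L2}.
\end{proof}

\subsection{Non--uniqueness of rough solutions}

Let $g_\ell$ denote the convolution of $g$ in $x$ with a standard radial mollifier supported in the ball of radius $\ell$. For a symmetric matrix $A$, let $A^-\ge0$ be the modulus of its most negative eigenvalue, with $A^-=0$ if $A\ge0$. Thus $\|(\DD\vu_\ell)^-\|_\infty$ is the largest rate of compression at scale $\ell$.

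\begin{Corollary}[Osgood's condition is necessary]\label{C1}
Let $\omega>0$ be continuous on $(0,1]$ with $\int_0^1\dd\ell/\omega(\ell)<\infty$. Suppose $U\in\UU_T$ satisfies
\[
\operatorname*{ess\,inf}_\Omega\vr(t)>0,\qquad\liminf_{\ell\to0}\frac{\ell}{\omega(\ell)}\big\|(\DD\vu_\ell(t))^-\big\|_\infty>0
\]
for all $t$ in a subset of $(0,T)$ of positive measure. Then $U$ is not the only dissipative solution on $[0,T)$.
\end{Corollary}

\begin{proof}
There are $T'<T$, $c>0$, and a set $G\subset(0,T')$ of positive measure such that $\vr\ge c$ and $\|(\DD\vu_\ell)^-\|_\infty\ge c\,\omega(\ell)/\ell$ for $t\in G$ and $\ell\le c$. Suppose $U$ is unique, and apply Theorem \ref{T1} with a small $\eta_0$. By \eqref{M1} and \eqref{M2},
\[
\big\|(\DD\vu_\ell)^-\big\|_\infty\le\frac\lambda2+C\ell^{-1-N/2}\sqrt\eta\quad\mbox{for }t\in G,
\]
with $C$ independent of $\eta_0$. Choose $\ell(t)=\mathrm e^t\eta(t)^{1/(N+2)}$. The last term is then bounded, and $\ell'/\ell=1+\lambda/(N+2)$. Hence $\ell$ is increasing, and $\omega(\ell)\le C\ell'$ on $G$. It follows that
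\[
|G|\le C\int_0^{\ell(T')}\frac{\dd r}{\omega(r)},\qquad\ell(T')\le\mathrm e^T\eta_0^{1/(N+2)}.
\]
Letting $\eta_0\to0$, we obtain a contradiction.
\end{proof}

The corollary applies with $\omega=1$ to any vortex sheet or shock, whatever its shape. It applies with $\omega(\ell)=\ell^\alpha$, $\alpha<1$, to a compressive or shearing cusp, and also with $\omega(\ell)=\ell\log^a(2/\ell)$ for any $a>1$.

For a quantitative statement we use the longitudinal structure function
\[
\Sigma(t,\ell)=\sup_{|w|=1}\Big\|\min\big\{0,\ w\cdot\big(\vu(t,\cdot+\ell w)-\vu(t,\cdot)\big)\big\}\Big\|_{L^2(\Omega)}.
\]
Increments have zero mean, so $2\Sigma$ dominates the $L^1$ norm of every longitudinal increment of length $\ell$.

\begin{Corollary}[Rate of the loss of uniqueness]\label{C2}
Let $0<\alpha<1$ and $c>0$. Suppose $U\in\UU_T$ satisfies $\vr\ge c$ and $\Sigma(t,\ell)\ge c\ell^\alpha$ for all $\ell\le c$ and a.a. $t<T$. Then there is $c'>0$ such that
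\[
\delta(t)\ge c'\,t^{\frac{2\alpha}{1-\alpha}}\quad\mbox{for all small }t>0.
\]
\end{Corollary}

\begin{proof}
Apply Theorem \ref{T1} on $[0,t]$, with $t'<t$ in place of $T'$. By \eqref{M1}, the longitudinal increments of $\bxi$ of length $\ell$ are at least $-\lambda\ell/2$. Hence \eqref{M2} gives $\Sigma\le\lambda\ell/2+C\sqrt\eta$. Define $\ell$ as a function of time by $c\ell^\alpha=2C\sqrt\eta$. As long as $\ell\le c$, we get
\[
2\alpha\,\ell'/\ell=\lambda\ge c\,\ell^{\alpha-1}.
\]
Therefore $\ell(t')\ge\min\{c,c''(t')^{1/(1-\alpha)}\}$. Since $\eta_0\ge\eta(t')=(c/2C)^2\ell(t')^{2\alpha}$, it remains to let $\eta_0\to\delta(t)$ and $t'\to t$.
\end{proof}

\section{The Osgood criterion}\label{S4}

We now show that the threshold of Corollary \ref{C1} is exact. For this the temperature must be taken into account, because oscillations can transport entropy as well as momentum.

\begin{Definition}[H\"older solution]
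A \emph{$C^\alpha$ solution} is a weak solution $U\in L^\infty(0,T;C^\alpha(\Omega))$ for which $\vr$ and $s-s_0$ have positive lower bounds and the entropy balance is an equation.
\end{Definition}

For $\alpha>1/3$ the last requirement follows from the commutator argument of \cite{CET}; we simply keep it in the definition. For a vector field $\mathbf v$, a scalar field $\Theta$, and a coefficient $b>0$, we introduce the symmetric matrix
\[
\MM(\mathbf v,\Theta;b)=\begin{pmatrix}2\DD\mathbf v&b\nabla\Theta\\ b\nabla\Theta^{T}&(\gamma-1)\Div\mathbf v\end{pmatrix}.
\]
The relevant coefficient is
\[
b(U)=\beta(U)^{-1/2},\qquad\beta(U)=\frac{2\vt}{c_p}\int_0^1(1-\tau)\exp\Big(-\tau\frac{s-s_0}{c_p}\Big)\dd\tau.
\]
The \emph{growth rate at scale $\ell$} of a $C^\alpha$ solution is
\[
\Lambda(t,\ell)=1+\big\|\MM\big(\vu_\ell(t),\vt_\ell(t);b(U(t))\big)^-\big\|_\infty.
\]
It lies between $2\|(\DD\vu_\ell)^-\|_\infty$ and $C(1+\|(\DD\vu_\ell)^-\|_\infty+\|\nabla\vt_\ell\|_\infty)$.

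Given $\kappa>0$, we say that $U$ satisfies $(\mathrm O_\kappa)$ if, for all $T'<T$ and $\ep>0$, there is an absolutely continuous function $\ell:[0,T']\to(0,\ep)$ with
\[
\ell'(t)\ge\kappa\,\Lambda(t,\ell(t))\,\ell(t)\quad\mbox{for a.a. }t.
\]
This is the time dependent form of Osgood's uniqueness condition for the equation $\ell'=\kappa\Lambda\ell$.

\begin{Theorem}[Criterion for uniqueness]\label{T2}
Let $U$ be a $C^\alpha$ solution on $[0,T)$, where $1/2<\alpha<1$.
\begin{enumerate}
\item[(a)] If $U$ satisfies $(\mathrm O_\kappa)$ with $\kappa=1/(4\alpha-2)$, then $\UU_T=\{U\}$.
\item[(b)] If $\UU_T=\{U\}$, then $U$ satisfies $(\mathrm O_\kappa)$ with $\kappa=1/(4N+4)$.
\item[(c)] Suppose $\Lambda(t,\ell)$ is comparable to $\omega(\ell)/\ell$ uniformly in $t$, for a continuous $\omega>0$. This is always so for a steady solution. Then
\[
\UU_T=\{U\}\quad\mbox{if and only if}\quad\int_0^1\frac{\dd\ell}{\omega(\ell)}=\infty.
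\]
\end{enumerate}
\end{Theorem}

Part (c) follows from (a) and (b). Indeed, if the integral diverges, the solutions of $\ell'=C\omega(\ell)$ with small initial values stay small, so $(\mathrm O_\kappa)$ holds for every $\kappa$. Conversely, $(\mathrm O_\kappa)$ implies $cT'\le\int_0^\ep\dd\ell/\omega$ for every $\ep>0$.

\subsection{Sufficiency}

We use the relative energy method together with mollification, as in \cite{FGJ,GJ}, but with a scale that depends on time. For a function $g$ on $\Q$, write $g(W|V)=g(W)-g(V)-Dg(V)(W-V)$.

\begin{Lemma}\label{L5}
Let $V$ be absolutely continuous from $[0,T]$ to $C^1(\Omega)$, with values in a compact subset of the interior of $\Q$. Set
\[
\mathcal R=\partial_tV+\Div f(V),\qquad\Lambda_V(t)=\big\|\MM(\vu_V,\vt_V;b(V))^-\big\|_\infty,\qquad y_0^2=\int_\Omega\E(U_0|V(0))\dd x.
\]
Then, with $C$ depending only on $E_0$ and the compact set,
\begin{equation}\label{O1}
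\sqrt{\delta(T)}\le\sup_{t<T}\Big[y_0\,\mathrm e^{\frac12\int_0^t\Lambda_V}+C\int_0^t\|\mathcal R(\tau)\|_\infty\,\mathrm e^{\frac12\int_\tau^t\Lambda_V}\dd\tau\Big].
\end{equation}
\end{Lemma}

\begin{proof}
We start with a pointwise inequality. Denote the variables of $V$ by $\vr,\vu,s,\vt,p$, and those of a point $\tilde U\in\Q$ by a tilde. Put $w=\tilde\vu-\vu$ and $z=(\tilde s-s)/c_p$. Direct computation gives
\[
\E(\tilde U|V)=\tfrac12\tilde\vr|w|^2+P,\qquad f(\tilde U|V)=\big(0,\ \tilde\vr\,w\otimes w+(\gamma-1)P\II,\ \tilde\vr(\tilde s-s)w\big),
\]
where $P=c_v\tilde p+p-c_p\tilde\vr\vt(1+z)$. By Young's inequality,
\[
c_v\tilde p+p\ge c_p\,\tilde p^{1/\gamma}p^{1-1/\gamma}=c_p\tilde\vr\vt\,\mathrm e^z.
\]
Since $\tilde s\ge s_0$, we deduce
\[
P\ge c_p\tilde\vr\vt\,z^2\int_0^1(1-\tau)\mathrm e^{\tau z}\dd\tau\ge\tfrac12\beta(V)\tilde\vr(\tilde s-s)^2.
\]
Let $\Pi=D\E(V)$, and note that $(\gamma-1)\Div\vu+\Lambda_V\ge0$. With $\mathbf w=(w,(\tilde s-s)/b(V))$, we obtain
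\begin{equation}\label{O2}
\nabla\Pi:f(\tilde U|V)+\Lambda_V\E(\tilde U|V)\ge\tfrac12\tilde\vr\,\mathbf w\cdot(\MM+\Lambda_V\II)\mathbf w\ge0.
\end{equation}
The diagonal blocks of $\MM$ also give
\begin{equation}\label{O3}
\nabla\vu:(\mathfrak R+\mathfrak P\II)+\Lambda_V\big(\tfrac12\tr\mathfrak R+c_v\mathfrak P\big)\ge0.
\end{equation}

Now let $W\in\UU_T$, with a configuration normalized so that its total energy equals $E_0$. Set
\[
Y(t)=E_0-\int_\Omega\big[\E(V)+\Pi\cdot(W-V)\big](t)\dd x.
\]
For a.a. $t$, this is the integral of $\langle\VV;\E(\cdot|V)\rangle+\frac12\tr\mathfrak R+c_v\mathfrak P$. By convexity, $Y(t)\ge E_0-\En[W(t)]$ for all $t$. Moreover $Y(0)=y_0^2$.

We test the balance laws for $W$ with $\Pi$, whose last component $\vt$ is positive. As $\E$ is a convex extension of the system, the matrices $D^2\E\,Df_i$ are symmetric and $\int_\Omega\nabla\Pi:f(V)\dd x=0$. This yields, in the time integrated sense,
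\[
Y'\le-\int_\Omega\nabla\Pi:\big[F-f(V)-Df(V)(W-V)\big]-\int_\Omega D^2\E(V)\mathcal R\cdot(W-V)\dd x.
\]
The first term is at most $\Lambda_VY$ by \eqref{O2} and \eqref{O3}. For the second, $Y$ is bounded and $\E(\tilde U|V)\ge c\min\{|\tilde U-V|,|\tilde U-V|^2\}$, so $\|W-V\|_{L^1}\le C\sqrt Y$. Thus $Y'\le\Lambda_VY+C\|\mathcal R\|_\infty\sqrt Y$, and Gronwall's lemma gives \eqref{O1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(a)]
Fix $T'<T$, let $\ell(t)<\ep$ be given by $(\mathrm O_\kappa)$, and take $V(t)=U_{\ell(t)}(t)$. For smooth $g$ we have the commutator estimate
\[
\big\|\nabla g(U_\ell)-\nabla(g(U))_\ell\big\|_\infty\le C\ell^{2\alpha-1},
\]
which follows by expanding $g(U(y))$ to first order around $U_\ell(x)$. We also have $|U_\ell-U|\le C\ell^\alpha$ and $|\nabla U_\ell|+|\partial_\ell U_\ell|\le C\ell^{\alpha-1}$. Hence
\begin{equation}\label{O4}
y_0\le C\ell(0)^\alpha,\qquad\|\mathcal R\|_\infty\le C\big(\ell^{2\alpha-1}+\ell'\ell^{\alpha-1}\big),\qquad\Lambda_V\le\Lambda(t,\ell)+C\ell^{2\alpha-1}.
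\end{equation}
By the choice of $\kappa$,
\[
\exp\Big(\frac12\int_\tau^t\Lambda_V\Big)\le C\Big(\frac{\ell(t)}{\ell(\tau)}\Big)^{2\alpha-1}.
\]
Lemma \ref{L5} on $[0,T']$ now gives
\[
\sqrt{\delta(T')}\le C\ep^{2\alpha-1}\Big(\ell(0)^{1-\alpha}+T'+\int_0^{T'}\ell'\ell^{-\alpha}\dd t\Big)\le C\ep^{2\alpha-1}.
\]
So $\delta(T')=0$ for all $T'<T$, and Lemma \ref{L2} applies.
\end{proof}

The same estimate shows that the rate in Corollary \ref{C2} is sharp.

\begin{Corollary}\label{C3}
If $\UU_T$ contains a $C^\alpha$ solution, $0<\alpha<1$, then $\delta(t)\le Ct^{2\alpha/(1-\alpha)}$ for small $t$.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{L5} on $[0,t]$ to $V=U_\ell$, with the constant scale $\ell=t^{1/(1-\alpha)}$. We have $t\Lambda_V\le Ct\ell^{\alpha-1}=C$. By \eqref{O4}, $y_0+t\|\mathcal R\|_\infty\le C\ell^\alpha$.
\end{proof}

\subsection{Necessity}

\begin{proof}[Proof of Theorem \ref{T2}\,(b)]
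Fix $T'<T$ and a small $\eta_0>0$. We use the multipliers of Lemma \ref{L3} and the notation \eqref{M5}. All constants below are independent of $\eta_0$.

\emph{Step 1: approximation of the velocity and the temperature.} In \eqref{M6}, take $W=U+\sqrt\eta\,\phi$, where $\phi(x)$ is a unit vector in the direction of $\Xi-D\E(U)$. This is a state if $\eta_0$ is small. Taylor's formula gives $\|\Xi-D\E(U)\|_{L^1}\le C\sqrt\eta$. In particular,
\begin{equation}\label{O5}
\|\bxi-\vu\|_{L^1}+\|\Theta-\vt\|_{L^1}\le C\sqrt\eta\quad\mbox{on }[0,T'].
\end{equation}

\emph{Step 2: a lower bound for $\MM$.} Let $\sigma=s-s_0$, $0<\ep\le1/2$, and $w\in\R^N$. We split $U(t,x)$ into two phases with the mass fractions $\ep$ and $1-\ep$. Their velocities are $\vu+(1-\ep)w$ and $\vu-\ep w$, and their entropies are $s-(1-\ep)\sigma$ and $s+\ep\sigma$. We give both the pressure
\[
p_\ep=p\,\Big[\ep\,\mathrm e^{-(1-\ep)\sigma/c_p}+(1-\ep)\,\mathrm e^{\ep\sigma/c_p}\Big]^\gamma,
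\]
for which the volume fractions add up to one. This defines a probability measure on $\Q$ with barycenter $U(t,x)$. Write
\[
c_v(p_\ep-p)=\tfrac12\vr\,\ep(1-\ep)\sigma^2\beta_\ep.
\]
Expanding in $\ep$, we find $\beta_\ep=\beta(U)+O(\ep)$. Set $b_\ep=\beta_\ep^{-1/2}$.

The splitting raises the mean pressure by $p_\ep-p$ and the convective flux by $\vr\ep(1-\ep)w\otimes w$. It changes the entropy flux by $-\vr\ep(1-\ep)\sigma w$. So the integrand of $A_\Phi+B_\mu$ changes, for $t\le T'$, by
\[
d_{\ep,w}=\tfrac12\vr\,\ep(1-\ep)H\ \mathbf w\cdot\big(\MM(\bxi,\Theta;b_\ep)+\lambda\II\big)\mathbf w,\qquad\mathbf w=(w,-\sigma/b_\ep).
\]
The configuration $\delta_U$ has $A_\Phi+B_\mu\le0$. We may perform the splitting on any measurable subset of $[0,T']\times\Omega$, with $(\ep,w)$ a measurable function taking finitely many values. By \eqref{M3} and monotone convergence, the function
\[
r(t,x)=\sup_{\ep,w}\max\{0,-d_{\ep,w}(t,x)\}\quad\mbox{satisfies}\quad\int_0^{T'}\!\!\int_\Omega r\dd x\dd t\le\eta_0.
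\]
Here $|\mathbf w|$ is bounded below, and the multiples of these vectors are dense in $\R^{N+1}$. Consequently, for a.a. $(t,x)$ and all $\ep$,
\begin{equation}\label{O6}
\MM(\bxi,\Theta;b_\ep)+\lambda^\ep\II\ge0,\qquad\lambda^\ep:=\lambda+\frac{Cr}{\ep H}.
\end{equation}

\emph{Step 3: mollification.} Fix $t$, $x_0$, and a small $\ell$ with $\ell^{2N+2}\ge\eta(t)$. Take $\ep=\ell$ and put $b_0=b(U(t,x_0))$. For $|x-x_0|\le\ell$ we have $b_0/b_\ep(x)=1+O(\ell^\alpha)$. Multiply the last row and the last column in \eqref{O6} by this ratio. The last diagonal entry is non--negative, so
\[
\MM(\bxi,\Theta;b_0)+\Big[\lambda^\ep+C\ell^\alpha\big((\gamma-1)\Div\bxi+\lambda^\ep\big)\Big]\II\ge0\quad\mbox{for a.a. }x\mbox{ with }|x-x_0|\le\ell.
\]
This inequality is linear in $(\bxi,\Theta,\lambda^\ep)$ with constant coefficients, and we mollify it at $x_0$. By \eqref{O5} and the choice of $\ell$,
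\[
|\nabla\bxi_\ell-\nabla\vu_\ell|+|\nabla\Theta_\ell-\nabla\vt_\ell|\le C\ell^{-N-1}\sqrt\eta\le C.
\]
Hence $\ell^\alpha|\Div\bxi_\ell|\le C\ell^{2\alpha-1}\le C$. Since $1/H=\eta/\eta_0$, we also have
\[
(\lambda^\ep)_\ell\le\lambda+C\ell^{-N-1}\eta\,\frac{\|r(t)\|_{L^1}}{\eta_0}\le\lambda+C\frac{\|r(t)\|_{L^1}}{\eta_0}.
\]
We conclude that, for a.a. $t$ and all small $\ell\ge\eta(t)^{1/(2N+2)}$,
\[
\Lambda(t,\ell)\le2\lambda(t)+a(t),\qquad a(t):=C\Big(1+\frac{\|r(t)\|_{L^1}}{\eta_0}\Big),\qquad\int_0^{T'}a\dd t\le C.
\]

\emph{Step 4: conclusion.} Set
\[
\ell(t)=\eta(t)^{\frac1{2N+2}}\exp\Big(\frac1{4N+4}\int_0^ta\Big).
\]
Then $\ell\le C\eta_0^{1/(2N+2)}$, which is as small as we wish, and
\[
(4N+4)\,\ell'/\ell=2\lambda+a\ge\Lambda(t,\ell).\qedhere
\]
\end{proof}

\subsection{Shear flows}

Let $N\ge2$. Consider the steady solution with constant $\vr>0$, constant $s>s_0$, and $\vu=(g(x_2),0,\dots)$.

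\begin{Corollary}\label{C4}
Let $g\in C^\alpha(\R/\mathbb Z)$, $\alpha>1/2$, be non--constant with modulus of continuity $\omega_g$. If $\int_0^1\dd\ell/\omega_g(\ell)=\infty$, the shear flow is the only dissipative solution for all times. Otherwise it is non--unique on every interval $[0,T)$.
\end{Corollary}

\begin{proof}
Here $\Lambda(\ell)=1+\|g_\ell'\|_\infty\le C\omega_g(\ell)/\ell$. Conversely,
\[
\omega_g(\sqrt\ell)\le\sqrt\ell\,\|g'_\ell\|_\infty+C\ell^\alpha\le C\sqrt\ell\,\Lambda(\ell).
\]
So the integrals $\int_0^1\dd\ell/(\ell\Lambda(\ell))$ and $\int_0^1\dd\ell/\omega_g(\ell)$ converge or diverge together, and Theorem \ref{T2}\,(c) applies.
\end{proof}

For example, let $g$ be smooth except at the origin, near which $g(x)=x\,|\log|x||^a$ with $a\ge0$. The flow is unique if and only if $a\le1$. For the Weierstrass profile $g=\sum_n2^{-\alpha n}\cos(2^{n+1}\pi x)$, $0<\alpha<1$, Corollaries \ref{C2} and \ref{C3} show that $\delta(t)$ is comparable to $t^{2\alpha/(1-\alpha)}$ for small $t$. The proof of Corollary \ref{C4} also applies, in any dimension, to a gas at rest with constant pressure and temperature profile $g$.

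\section{Weak solutions}\label{S5}

We now transfer the preceding results to weak solutions. By Lemma \ref{L1}, $\UU_T$ is a convex compact metrizable set in the weak topology of $L^q((0,T)\times\Omega)$.

\begin{Theorem}\label{T3}
Let $N=2,3$ and $\gamma\le1+2/N$. If $\delta(T)>0$, then \eqref{I1} has uncountably many weak solutions on $[0,T)$ with the data $U_0$, and they are dense in $\UU_T$. Hence Corollaries \ref{C1} and \ref{C4} and Theorem \ref{T2} remain valid when uniqueness is understood in the class of weak solutions.
\end{Theorem}

The argument adapts known techniques. Regularizing from a time at which there is an energy deficit is the idea of Demmel and Wiedemann \cite{DW} for incompressible fluids. The oscillations and the category argument follow \cite{DS}. The exchange of a pressure defect for a kinetic one, which restricts $\gamma$, is used for isentropic flows in \cite{CVY}.

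\subsection{Regularization}

\begin{Lemma}\label{L6}
Let $V\in\UU_T$ and $\En[V(a)]<E_0$ for some $a<T$. Then $V$ is a weak limit of elements of $\UU_T$ that coincide with $V$ on $[0,a]$ and have the following properties for $t>a$. The energy bound is strictly less than $E_0$, the moments $(U,F,e)$ are smooth, and $U$ lies in the interior of $\Q$.
\end{Lemma}

\begin{proof}
Continue $V$ to all times and write $V(a)=(\vr,\vm,S)$. For $k\ge1$ and $z\in\R^N$, consider the transformation
\[
(\vr,\vu,s)\mapsto(\vr,\ k\vu+z,\ s+2c_v\log k),\quad\mbox{evaluated at }\big(a+k(t-a),\ x-z(t-a)\big),
\]
with $\mathfrak R$ and $\mathfrak P$ multiplied by $k^2$. It is a time dilation followed by a Galilean boost. It maps dissipative solutions on $[a,\infty)$ to dissipative solutions, and it acts linearly on the moments.

Let $0<h\ll\sigma\ll1$. Let $k$ be distributed with a smooth density compactly supported in $(1+h,1+2h)$, with mean $\bar k$. Let $z$ be an independent centered Gaussian with covariance $h^2\II$. Define $j\in(0,1)$ by $\bar k(1-\sigma+\sigma j)=1$. Let $W$ be a dissipative solution starting from $(\vr,j\vm,S)$ at time $a$, with the energy bound $\En[V(a)]$.

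Apply the transformation to the configuration of $(1-\sigma)V+\sigma W$, and average over $(k,z)$. The result starts from $(\vr,\vm,S+c\vr)$ with a constant $c>0$, so it continues $V$ at $a$. Its energy is at most
\[
(1+2h)^2\big(E_0-\sigma(E_0-\En[V(a)])\big)+Ch^2<E_0.
\]
For $t>a$, its moments are integrals of measures against smooth kernels, so they are smooth. The density is positive because the Gaussian has full support, and $s>s_0$ because $k>1+h$. Finally, these solutions converge weakly to $V$ as $\sigma\to0$ and $h/\sigma\to0$.
\end{proof}

\subsection{Geometry of the moments}

Write $F=(\vm,\FF,J)$, where $\FF$ is the symmetric momentum flux and $J$ is the entropy flux. Let $\ZZ(U)=(U,\FF,J,\E)$ be the moments of the Dirac mass at $U$. Let $\KK$ be the convex hull of the points $\ZZ(U)+(0,0,0,r)$ with $U\in\Q$ and $r\ge0$. Define the convex function
\[
e_*(U,\FF,J)=\inf\{e\ |\ (U,\FF,J,e)\in\KK\}.
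\]

\begin{Lemma}\label{L7}
Let $\gamma\le1+2/N$ and $Z=(U,\FF,J,e)$.
\begin{enumerate}
\item[(i)] If a configuration has continuous moments on an open set, their values there lie in $\overline\KK$.
\item[(ii)] Let $Z\in\overline\KK$, with $U$ in the interior of $\Q$, and let $r>0$. Then $(U,\FF+r\II,J)$ is an interior point of the domain of $e_*$, and $e_*(U,\FF+r\II,J)\le e+Nr/2$.
\item[(iii)] If $Z\in\KK$ and $\vr>0$, then $Z=\sum_i\theta_i\ZZ(U_i)+(0,0,0,r)$ with $r\ge0$. Here the sum is a finite convex combination, and all $U_i$ have positive density and the same pressure.
\end{enumerate}
\end{Lemma}

\begin{proof}
Consider a convex combination of states with mean density $\vr>0$. Split each of them into $2N$ equal parts with the velocities $\vu\pm w_j$, $j=1,\dots,N$. This adds $(0,R,0,\frac12\tr R)$ to the moments, where $R=\frac{\vr}{N}\sum_jw_j\otimes w_j$ is an arbitrary positive semi--definite matrix. We call this operation \emph{dispersion}. Since $c_v\ge N/2$, both $\mathfrak R$ and $\mathfrak P$ contribute recession directions of $\overline\KK$. This proves (i).

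For (ii), split $U$ into two equal parts with the entropies $s\pm\sigma$ and the velocities $\vu\pm w$, where $\sigma>0$ is small. This produces the entropy flux $S\vu+\vr\sigma w$, which is arbitrary. Together with dispersion, it shows that $(U,\FF+r\II,J)$ is interior to the domain of $e_*$ for large $r$. By convexity, the same holds for all $r>0$. The inequality follows by dispersion and the continuity of $e_*$ in the interior of its domain.

For (iii), start from any representation with weights $\theta_i$ and pressures $p_i$. Keep the masses $\theta_i\vr_i$, the velocities, and the entropies $s_i$. Change the densities so that every pressure becomes
\[
p'=\Big(\sum_i\theta_ip_i^{1/\gamma}\Big)^\gamma\le\sum_i\theta_ip_i.
\]
The new weights $\theta_i(p_i/p')^{1/\gamma}$ add up to one. The moments $U$ and $J$ and the convective flux are unchanged. The mean pressure drops by some $d\ge0$, and the energy drops by $c_vd$. Dispersion with $R=d\,\II$ restores $\FF$ at the cost $Nd/2\le c_vd$.
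\end{proof}

\subsection{Oscillations}

Let $U_1$ and $U_2$ have the same pressure. As $N\ge2$, there is a unit vector $n\perp\vu_1-\vu_2$. The space--time vector $\nu=(-\vu_1\cdot n,n)$ is then annihilated by the differences of the quantities
\[
\mathbb A=\begin{pmatrix}\vr&\vm^T\\ \vm&\FF\end{pmatrix}\quad\mbox{and}\quad\mathbf B=(S,J)
\]
at the two states. Normalize $|\nu|=1$. The difference of $\mathbb A$ is a linear combination of matrices $w\otimes w$ with $w\perp\nu$, and the difference of $\mathbf B$ is a vector $B\perp\nu$. For any smooth $\phi$, the fields
\[
\partial_\nu^2\phi\ w\otimes w-\partial_w\partial_\nu\phi\,(w\otimes\nu+\nu\otimes w)+\partial_w^2\phi\ \nu\otimes\nu,\qquad\partial_\nu\phi\,B-\partial_B\phi\,\nu
\]
are divergence free in space--time. Taking for $\phi$ a cut--off times a rapidly oscillating function of $\nu\cdot(t,x)$, we obtain compactly supported oscillations in the direction $\ZZ(U_1)-\ZZ(U_2)$ that preserve the three balance laws. The component $e$ satisfies no equation, and we let it oscillate with the same profile. Since $n\ne0$, its spatial integral tends to zero uniformly in time as the frequency grows.

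Now consider a convex combination $Z=\sum_i\theta_iZ_i$ in which all differences $Z_i-Z_j$ are multiples of such directions. An oscillation along $Z_1-Z_2$ moves the weight $\theta_1+\theta_2$ entirely to $Z_1$ or entirely to $Z_2$. We repeat this in the regions where the result is nearly constant, until one point remains. Thus, in any space--time cube, there is a smooth compactly supported perturbation $Z'$ with the following properties:
\begin{itemize}
\item $Z'$ solves the mass, momentum, and entropy equations;
\item $Z+Z'$ stays arbitrarily close to the convex hull of the $Z_i$, and it is arbitrarily close to one of the $Z_i$ outside a set of arbitrarily small measure;
\item $Z'$ is arbitrarily small in the weak topology, and the spatial integrals of its $e$--component are arbitrarily small, uniformly in time.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
The functional $D(V)=\int_0^T(E_0-\En[V(t)])\dd t\ge0$ is upper semi--continuous on $\UU_T$. By Lemma \ref{L2}, its zeros are weak solutions. We show that each open set $\{D<\ep_0\}$ is dense. By Baire's theorem, the zeros then form a dense $G_\delta$ set. This set is uncountable if $\delta(T)>0$, since a convex set with two elements has no isolated points.

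Let $D(V)>0$. There is $a<T$ with $\En[V(a)]<E_0$ such that the interval $(0,a)$ contributes less than $\ep_0/2$ to $D(V)$. By Lemma \ref{L6}, we may assume that for $t>a$ the moments are smooth, $U$ is interior to $\Q$, and the energy is at most $E_0-3\ep$. We may take $\ep>0$ as small as we wish. Choose a compact interval $I\subset(a,T)$ with $|(a,T)\setminus I|<\ep$.

For $t\in I$, the function $r\mapsto\int_\Omega e_*(U,\FF+r\II,J)\dd x$ is continuous on $(0,\infty)$, by Lemma \ref{L7}\,(i), (ii). It is less than $E_0-2\ep$ for small $r$. It tends to infinity with $r$, because $\tr\FF\le Ce$ on $\KK$. By continuity in $t$, there is a step function $r(t)>0$ on $I$ for which this integral differs from $E_0-2\ep$ by less than $\ep/2$. Set
\[
Z=\big(U,\ \FF+r\II,\ J,\ e_*(U,\FF+r\II,J)+\ep\big).
\]
This field is piecewise continuous and satisfies the same balance laws as before. Its values lie in a compact subset of the interior of $\KK$.

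Decompose a value $Z_0$ of this field as in Lemma \ref{L7}\,(iii). By the definition of $e_*$, the remainder $r_0$ is at most $\ep$. Move the points $\ZZ(U_i)+(0,0,0,r_0)$ slightly towards $Z_0$ by a homothety. We obtain points $Z_i$ with the same barycenter, whose differences are admissible directions and whose convex hull lies in the interior of $\KK$. At each of them $e-\E(U)<2\ep$.

By compactness, $I\times\Omega$ can be divided into finitely many cubes, on each of which $Z$ is so close to such a value $Z_0$ that the corresponding oscillation can be added without leaving a compact subset of the interior of $\KK$. The new field $\hat Z=(\hat U,\hat\FF,\hat J,\hat e)$ satisfies the balance laws, and $\hat U$ is weakly as close to $U$ as we wish. We can also arrange that
\[
E_0-2\ep\le\int_\Omega\hat e\dd x\le E_0\quad\mbox{on }I,\qquad\int_I\int_\Omega\big(\hat e-\E(\hat U)\big)\dd x\dd t\le3\ep T.
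\]
The range of $\hat Z$ lies in the convex hull of finitely many points $\ZZ(U_i)+(0,0,0,r_i)$. Choosing the weights measurably, we find a configuration on $I$ with the moments $\hat U,\hat\FF,\hat J$ and with energy at most $\hat e$. Outside $I$ we keep the old configuration. Then $\hat U\in\UU_T$ and
\[
D(\hat U)\le\ep_0/2+\ep E_0+5\ep T<\ep_0
\]
for small $\ep$.
\end{proof}

\section{Concluding discussion}\label{S6}

\subsection{Semiflow selection}

The semiflow of \cite{BFH} consists of solutions that are \emph{maximal}: no other dissipative solution with the same data has a total entropy that is at least as large at all times and larger at some time. Our results decide which conservative solutions this principle retains.

\begin{Proposition}
A global dissipative solution that conserves the total entropy is maximal if and only if it is the only dissipative solution.
\end{Proposition}

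\begin{proof}
The total entropy of every dissipative solution is non--decreasing. If the solution is not unique, Lemma \ref{L2} provides one that produces entropy. The converse is trivial.
\end{proof}

In particular, the semiflow keeps a shear flow of Corollary \ref{C4} stationary if and only if its profile satisfies Osgood's condition. For a conservative solution, maximal entropy production therefore never resolves non--uniqueness in its favor.

\subsection{Limitations}

The two constants in Theorem \ref{T2}\,(a), (b) differ. The gap disappears under the hypothesis of part (c), but it leaves some time dependent rates undecided, such as $\Lambda\approx c/t$. The sufficient condition also presupposes H\"older regularity, whereas Theorem \ref{T1} and Corollaries \ref{C1} and \ref{C2} do not.

The competing weak solutions of Theorem \ref{T3} conserve the total energy and satisfy the local entropy inequality and the minimum principle. We do not claim that they are bounded, that they satisfy the local energy equation, or that they arise as vanishing viscosity limits. Whether Osgood's condition is also necessary for uniqueness in these smaller classes is a question that our method does not answer.

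\begin{thebibliography}{99}

\bibitem{BFH} D. Breit, E. Feireisl, and M. Hofmanov\'a. Dissipative solutions and semiflow selection for the complete Euler system. \emph{Comm. Math. Phys.} 376 (2020), 1471--1497. Numbering as in arXiv:1904.00622.

\bibitem{Bre} Y. Brenier. The initial value problem for the Euler equations of incompressible fluids viewed as a concave maximization problem. \emph{Comm. Math. Phys.} 364 (2018), 579--605.

\bibitem{BrF} J. B\v rezina and E. Feireisl. Measure-valued solutions to the complete Euler system. \emph{J. Math. Soc. Japan} 70 (2018), 1227--1245.

\bibitem{CVY} R. M. Chen, A. F. Vasseur, and C. Yu. Global ill-posedness for a dense set of initial data to the isentropic system of gas dynamics. \emph{Adv. Math.} 393 (2021), 108057.

\bibitem{CZZ} A. Cheskidov, Z. Zeng, and D. Zhang. Admissible solutions of the Euler equations. arXiv:2610.22491, 2026.

\bibitem{CF} E. Chiodaroli and E. Feireisl. Glimm's method and density of wild data for the Euler system of gas dynamics. \emph{Nonlinearity} 37 (2024), 035005.

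\bibitem{CET} P. Constantin, W. E, and E. S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{Da} C. M. Dafermos. The second law of thermodynamics and stability. \emph{Arch. Rational Mech. Anal.} 70 (1979), 167--179.

\bibitem{DS} C. De Lellis and L. Sz\'ekelyhidi, Jr. On admissibility criteria for weak solutions of the Euler equations. \emph{Arch. Ration. Mech. Anal.} 195 (2010), 225--260.

\bibitem{DW} J. Demmel and E. Wiedemann. Global existence of admissible weak solutions for the incompressible Euler equations. arXiv:2612.15427, 2026.

\bibitem{DIS} L. De Rosa, M. Inversi, and G. Stefani. Weak-strong uniqueness and vanishing viscosity for incompressible Euler equations in exponential spaces. \emph{J. Differential Equations} 366 (2023), 833--861.

\bibitem{DiP} R. J. DiPerna. Uniqueness of solutions to hyperbolic conservation laws. \emph{Indiana Univ. Math. J.} 28 (1979), 137--188.

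\bibitem{Fe} E. Feireisl. The Euler system of gas dynamics. arXiv:2603.29619, 2026.

\bibitem{FGJ} E. Feireisl, S. S. Ghoshal, and A. Jana. On uniqueness of dissipative solutions to the isentropic Euler system. \emph{Comm. Partial Differential Equations} 44 (2019), 1285--1298.

\bibitem{FKKM} E. Feireisl, C. Klingenberg, O. Kreml, and S. Markfelder. On oscillatory solutions to the complete Euler system. \emph{J. Differential Equations} 269 (2020), 1521--1543.

\bibitem{Ga} L. Galeati. The 2D Euler equations are well-posed for generic initial data in $L^2$. arXiv:2604.14100, 2026.

\bibitem{GJ} S. S. Ghoshal and A. Jana. Uniqueness of dissipative solutions to the complete Euler system. \emph{J. Math. Fluid Mech.} 23 (2021), 34.

\bibitem{KKMM} C. Klingenberg, O. Kreml, V. M\'acha, and S. Markfelder. Shocks make the Riemann problem for the full Euler system in multiple space dimensions ill-posed. \emph{Nonlinearity} 33 (2020), 6517--6540.

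\bibitem{LK} C. E. Leith and R. H. Kraichnan. Predictability of turbulent flows. \emph{J. Atmos. Sci.} 29 (1972), 1041--1058.

\bibitem{Lo} E. N. Lorenz. The predictability of a flow which possesses many scales of motion. \emph{Tellus} 21 (1969), 289--307.

\bibitem{Me} F. Mengual. Non-uniqueness of admissible solutions for the 2D Euler equation with $L^p$ vorticity data. \emph{Comm. Math. Phys.} 405 (2024), 207.

\bibitem{PDS} T. N. Palmer, A. D\"oring, and G. Seregin. The real butterfly effect. \emph{Nonlinearity} 27 (2014), R123--R141.

\bibitem{Sz} L. Sz\'ekelyhidi, Jr. Weak solutions to the incompressible Euler equations with vortex sheet initial data. \emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 1063--1066.

\bibitem{Vo} D. Vorotnikov. Partial differential equations with quadratic nonlinearities viewed as matrix-valued optimal ballistic transport problems. \emph{Arch. Ration. Mech. Anal.} 243 (2022), 1653--1698.

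\bibitem{Yu} V. I. Yudovich. Uniqueness theorem for the basic nonstationary problem in the dynamics of an ideal incompressible fluid. \emph{Math. Res. Lett.} 2 (1995), 27--38.

\end{thebibliography}

\end{document}
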